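\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Fast rates for online logistic regression with limited computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online logistic regression over $T$ rounds with $d$ parameters, features of norm at most $R$ and comparators of norm at most $B$. Exponential weights has regret logarithmic in $BR$, but is expensive to compute. The known algorithms with quadratic cost in $d$ and regret logarithmic in $T$ lose a factor at least linear in $BR$. We show that quadratic cost and logarithmic dependence on $BR$ can be had together. For $K$ classes, our algorithm has expected regret $\cO\big(d\log(KT)\log(e+B^2R^2/d)\big)$ on every sequence, and its memory and average cost per round are $d^2$ up to one logarithmic factor in the usual binary and multiclass models. A deterministic version satisfies the same regret bound surely, at an average cost of $\cO(d^2+dT)$ per round in the binary case. The method keeps a set of rank-one curvature terms and eliminates them by pairwise distance tests; the squared distance that triggers an elimination also pays for it. For $BR$ of order $\sqrt d$ and two classes the regret is optimal for large $T$. In general it exceeds that of exponential weights by one logarithmic factor.
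\end{abstract}

\section{Introduction and setting}

We study the sequential forecasting of a label in $[K]=\{1,\dots,K\}$, where $K\ge2$. In each round $t=1,\dots,T$, the learner is shown vectors $\phi_{t,1},\dots,\phi_{t,K}\in\R^d$ and announces a probability distribution $p_t$ on $[K]$. The label $y_t$ is then revealed, and the loss is $-\log p_t(y_t)$. The reference forecasters are the logistic models, indexed by $u\in\R^d$:
\[
\pi_{t,j}(u):=\frac{\exp\ip{\phi_{t,j}}{u}}{\sum_{k\in[K]}\exp\ip{\phi_{t,k}}{u}},
\qquad \ell_t(u):=-\log\pi_{t,y_t}(u).
\]
The learner wants a small regret
\[
\Reg_T(u):=\sum_{t=1}^T\big(-\log p_t(y_t)-\ell_t(u)\big)
\]
against every $u$ with $\norm u\le B$. Binary logistic regression with covariate $x_t$ is the case $K=2$, $\phi_{t,1}=x_t$, $\phi_{t,2}=0$. The usual multiclass model with covariate $x_t\in\R^n$ is the case $d=Kn$, $\phi_{t,j}=e_j\otimes x_t$.

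If the features have size $R$, the logits of the comparator can be as large as $BR$. This number is large for nearly separable data and for badly scaled features, so the dependence of the regret on it matters. At present one has to choose between a good dependence and a low cost. In the binary case, exponential weights has regret $\cO(d\log(e+BRT))$ \cite{KN04,FKLMS18}, but each forecast is a $d$-dimensional integral involving all past data. Foster et al.\ \cite{FKLMS18} raised the problem of finding an algorithm with a modest polynomial cost. J\'ez\'equel, Gaillard and Rudi \cite{JGR20} reached a cost of order $d^2$ per round, with regret $\cO(d(1+BR)\log(e+BRT))$. To our knowledge, it has remained open whether the factor $BR$ can be made logarithmic at this cost.

We answer this question positively. Our method resembles a principle used by Saad and Blanchard \cite{SB21} to aggregate finitely many experts. They maintain a set of survivors by pairwise tests, and measure pairs in a distance determined by the data. For a close pair the estimation error is small. For a distant pair, the curvature of the loss supplies a negative multiple of the squared distance, which absorbs the error. A similar alternative holds for the curvature terms of our Newton method. A pair now consists of the current iterate and the iterate at which a term was created. While the two are close, the term can be trusted, and the error of its round is charged to the growth of a determinant. Once they are far apart, the term is eliminated, and a negative squared distance pays for that error. Our results are as follows.

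\begin{itemize}
\item We begin (Section~\ref{sec:full}) with the \emph{full memory case}, where any number of terms may be stored. We give a deterministic algorithm with regret $\cO\big(d\log(KT)\log(e+B^2R^2/d)\big)$. It uses neither sampling nor an inner optimization routine, and its cost does not depend on $B$ or $R$.
\item We then show (Section~\ref{sec:two}) that it is enough to update the model with \emph{two labels per round}, the observed one and at most one drawn at random. The regret bound then holds in expectation, while the memory and the average cost per round become quadratic in $d$ and logarithmic in $T$ and $BR$. We deduce a mistake bound for multiclass prediction with bandit feedback.
\item Last, we compare our guarantees with lower bounds (Section~\ref{sec:low}) and describe the gap that remains.
\end{itemize}

We make a single assumption on the data.

\begin{assumption}\label{assump}
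For all $t\in[T]$ and $j,k\in[K]$: $\norm{\phi_{t,j}-\phi_{t,k}}\le R$.
\end{assumption}

Here $\norm\cdot$ is the Euclidean norm. We write $\norm v_M^2=v^\top Mv$ and $z_+=\max(z,0)$.

{\bf Remarks.} The algorithms take $T$ and $B$ as inputs, but not $R$. All bounds remain valid, with the same proofs, if the game ends before round $T$. Costs are counted in operations on real numbers, including $\exp$, $\log$, square roots and uniform random draws. The numerical constants are large, and we have not tried to optimize them.

\section{Discussion of related work}

\textbf{Proper learning:} The logistic loss is exp-concave on a ball, with a constant that is exponentially small in $BR$. The Online Newton Step \cite{HAK07} therefore has regret of order $e^{BR}d\log T$. McMahan and Streeter \cite{MS12} asked whether the exponential factor can be made polynomial. Hazan, Koren and Levy \cite{HKL14} showed that it cannot, for learners that commit to a parameter before seeing the features. All the methods below, including ours, are improper.

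\textbf{Exponential weights:} Logarithmic dependence on $BR$ follows from the analysis of Bayesian mixtures by Kakade and Ng \cite{KN04}. Foster et al.\ \cite{FKLMS18} treated the multiclass case and gave an implementation whose cost is a polynomial of high degree in $B$ and $T$. For two classes, the total cost was reduced to $\widetilde\cO(B^3T^5)$ in \cite{DCZ26}. General log-concave samplers \cite{LV07} can avoid the polynomial dependence on $B$, but they evaluate the cumulative loss many times for each forecast. Lower bounds on the regret are given in \cite{FKLMS18,Sha20}.

\textbf{Improper second-order methods:} The algorithm of \cite{JGR20} and its multiclass successors \cite{JGR21,AKZ22} replace each loss by a quadratic that lies below it on the whole ball. This forces the quadratic to be flat, and their regret is at least linear in $BR$. In the i.i.d.\ setting, the sample minmax predictor of Mourtada and Ga\"iffas \cite{MG22} has expected excess risk $\cO((d+B^2R^2)/T)$. Our forecast follows the same pattern as that predictor and as sequential normalized maximum likelihood \cite{RR08}: each label is scored after a tentative update in its favor, and the scores are normalized.

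\textbf{Discarding old curvature:} The general idea of withdrawing information that has become stale is not new. The cutting-plane method of Atkinson and Vaidya \cite{AV95} re-examines a cut once its slack has doubled, and bounds the number of retained cuts by a determinant argument that we adapt in Lemma~\ref{lem:weights}. Recent variable-metric methods for cutting-plane problems include \cite{GGLMPW26,Quad26}. In portfolio selection, \cite{LWZ18,ZAK22} use negative regret to pay for a restart when the quadratic surrogates cease to be valid, and the analysis of \cite{ZAK22} continues a quadratic by its tangent. We make this replacement inside the algorithm, one term at a time. The portfolio loss is $1$-exp-concave, whereas the logistic loss has almost no curvature at a confident forecast. The main work here is to construct curvature terms that can be paid for nonetheless (Lemma~\ref{lem:round}).

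\textbf{Elimination and subsampling:} Our distance test resembles the principle of \cite{SB21} described in the introduction, and that paper also first treats the unrestricted case and then queries one pair per round. We use none of its theorems. Negative quadratic terms in aggregation go back at least to \cite{Aud07,LM09}. Sampling rank-one terms according to their leverage is the method of online row sampling \cite{CMP16}, which was combined with Newton steps in \cite{CLV17}.

\section{The full memory case}\label{sec:full}

Throughout the paper we set
\begin{equation}\label{eq:const}
\Lambda:=\log(eKT),\qquad \rho:=\frac{d\Lambda}{B^2},\qquad r:=8\sqrt\Lambda,\qquad \tau:=2^{-12}.
\end{equation}
Note that $\Lambda\ge1$, $Ke^{-\Lambda}\le1/T$ and $r\sqrt\tau=\sqrt\Lambda/8$.

The algorithm maintains an iterate $\theta_t\in\R^d$ and a set $S$ of surviving \emph{terms}. A term $i$ has a vector $b_i\in\R^d$, a weight $\zeta_i\in[0,1]$, a type $\sigma_i\in\{0,1\}$ and a round of creation $t(i)$. We put
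\[
\xi_i(u):=\ip{b_i}{u-\theta_{t(i)}},
\]
so that $|\xi_i(u)|$ is the distance from $\theta_{t(i)}$ to $u$ as measured by term $i$. The set $S$ determines three matrices, which change whenever $S$ does:
\[
A:=\rho I+\sum_{i\in S}\zeta_ib_ib_i^\top,\qquad
M_\sigma:=\rho I+\sum_{i\in S:\,\sigma_i=\sigma}\zeta_ib_ib_i^\top\quad(\sigma=0,1).
\]
Their values at the start of round $t$ are denoted $A_t$ and $M_{\sigma,t}$. We omit the index $t$ from the other quantities of a round when this causes no confusion.

\paragraph{The forecast.} For $j\in[K]$, let
\[
\pi_j:=\pi_{t,j}(\theta_t),\qquad v_j:=\phi_{t,j}-\sum_{k}\pi_k\phi_{t,k},\qquad h_j:=\norm{v_j}^2_{A_t^{-1}},\qquad
a_j:=\begin{cases}1&\text{if }h_j\le4\Lambda,\\ \sqrt{\Lambda/h_j}&\text{otherwise.}\end{cases}
\]
The vector $-v_j$ is the gradient at $\theta_t$ of the loss for label $j$, and $a_j$ damps it when it is long. We predict with
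\begin{equation}\label{eq:forecast}
q_j:=\pi_j^{a_j}\exp\big(a_j^2h_j/2\big),\qquad \kappa:=\log\sum_jq_j,\qquad p_t(j):=q_je^{-\kappa}.
\end{equation}
Since $q_j\ge\pi_j$, we have $\kappa\ge0$. This is the error of the round, and we divide it among the labels:
\[
\epsilon_j:=\kappa\,\frac{q_j-\pi_j}{e^\kappa-1}\qquad(\epsilon_j:=0\text{ if }\kappa=0).
\]

\paragraph{The candidate terms.} After seeing $y=y_t$, we form a set $I_t$ of new candidate terms. Each has a direction, a type and a \emph{rate} $P_i$.
\begin{itemize}
\item If $h_y>4\Lambda$, there is one candidate. It has direction $-v_y$, type $1$ and rate $1$.
\item If $h_y\le4\Lambda$, there is one candidate for each $j$ with $\epsilon_j\ge e^{-\Lambda}$, and its direction is $v_j$. It has type $0$ and rate $\epsilon_j/2$ if $h_j\le1/\Lambda$. It has type $1$ and rate $\epsilon_j/(6\Lambda)$ otherwise.
\end{itemize}
A candidate with direction $v$ and type $\sigma$ receives the vector
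\begin{equation}\label{eq:b}
b_i:=\sqrt\tau\,\frac{v}{\norm v_{M_{\sigma,t}^{-1}}}.
\end{equation}
Lemma~\ref{lem:facts} shows that $v\ne0$ and that $\sum_{i\in I_t}P_i\le1$.

A term of type $0$ records a fraction of the true curvature of the loss, in a direction where the logit is already well determined. In the remaining directions the true curvature may be far too small to pay for $\kappa$. A term of type $1$ therefore comes with a linear part, chosen so that its slope stays nonnegative for as long as it survives. It then penalizes the comparator on one side only, and on that side the logistic loss eventually grows linearly.

\begin{algorithm}[h]
\caption{Newton steps with elimination}\label{algo}
\begin{algorithmic}
\STATE \textbf{Input} $T$ and $B$.
\STATE Initialization: $\theta_1\gets0$, $S\gets\emptyset$.
\FOR{$t=1,\dots,T$}
\STATE Receive the features, predict $p_t$ by \eqref{eq:forecast}, and observe $y=y_t$.
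\STATE Form $I_t$ and choose weights $\zeta_i\ge0$, $i\in I_t$, with $\sum_{i\in I_t}\zeta_i\le1$.
\STATE Add to $S$ the candidates of positive weight. Let $A_t^+$ be the resulting value of $A$.
\STATE $g_t\gets-a_yv_y+2r\sum_{i\in I_t}\sigma_i\zeta_ib_i$ \quad and \quad $\theta_{t+1}\gets\theta_t-(A_t^+)^{-1}g_t$.
\STATE \textbf{Distance test:} eliminate from $S$ every $i$ with $|\xi_i(\theta_{t+1})|>r$.
\STATE \textbf{Leverage test:} while some $i\in S$ has $\norm{b_i}_{M_{\sigma_i}^{-1}}>1$, eliminate one such $i$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

An elimination changes the matrices but does not move the iterate. The leverage test ensures that a single step cannot overshoot the threshold of the distance test by more than $r$. In this section each candidate is stored with a weight equal to its rate.

\begin{theorem}\label{thm:det}
Suppose Assumption~\ref{assump} holds, and run Algorithm~\ref{algo} with $\zeta_i=P_i$. For every sequence of features and labels, and every $u$ with $\norm u\le B$,
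\[
\Reg_T(u)\le\mathcal R:=c\,d\,\log(eKT)\,\log\Big(e+\frac{B^2R^2}{d}\Big),
\]
where $c$ is an absolute constant. The average cost per round is $\cO(Kd^2+K^2dT)$.
\end{theorem}

The proof rests on three lemmas, proved in the appendix. They hold for any choice of weights allowed in Algorithm~\ref{algo}.

For a term eliminated in round $t$, let $s_i:=\xi_i(\theta_{t+1})$. For a term that survives to the end, let $s_i:=\xi_i(\theta_{T+1})$, and for a candidate of weight zero let $s_i:=0$. Let $W_\sigma$ be the total weight of all terms of type $\sigma$ ever created, and $F_\sigma$ the weight of those eliminated by the distance test. Define the damped linearization of the loss and two penalty functions:
\[
L_t(u):=a_y\big(\ell_t(\theta_t)-\ip{v_y}{u-\theta_t}\big),\qquad
f_0(z):=\min\{z^2,2r|z|\},\qquad f_1(z):=4rz_+.
\]
The first lemma produces the negative squared distances. Sums over $i$ with no stated range run over the candidates of all rounds.

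\begin{lemma}\label{lem:model}
For every $u\in\R^d$,
\[
\sum_{t=1}^T-\log p_t(y_t)\le\frac\rho2\norm u^2+\sum_{t=1}^T\big(L_t(u)+\kappa_t\big)+\sum_i\zeta_if_{\sigma_i}(\xi_i(u))+\Lambda W_1-\frac14\sum_i\zeta_is_i^2.
\]
\end{lemma}

The second lemma shows that the gap between the loss and its linearization covers the penalties, up to a fixed price per unit of rate. It holds on all of $\R^d$, which is why no factor $BR$ appears.

\begin{lemma}\label{lem:round}
Let $\gamma_0:=2$ and $\gamma_1:=7\Lambda$. For every round $t$ and every $u\in\R^d$,
\[
L_t(u)+\kappa_t+\sum_{i\in I_t}P_if_{\sigma_i}(\xi_i(u))\le\ell_t(u)+\sum_{i\in I_t}P_i\gamma_{\sigma_i}+\frac1T.
\]
\end{lemma}

The third lemma bounds the weight that is not eliminated by the distance test.

\begin{lemma}\label{lem:weights}
Let $\eta_0:=e^{-\Lambda}$, $\eta_1:=1/\Lambda$ and
\[
N_\sigma:=\frac{4d}\tau\log\Big(1+\frac{4R^2}{\rho\,\eta_\sigma}\Big).
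\]
At every moment, the terms of type $\sigma$ in $S$ have total weight at most $N_\sigma$. Moreover, $W_\sigma\le2(N_\sigma+F_\sigma)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We first allow arbitrary weights, and put
\[
Z(u):=\sum_i(\zeta_i-P_i)\big(f_{\sigma_i}(\xi_i(u))-\gamma_{\sigma_i}\big).
\]
Summing Lemma~\ref{lem:round} over the rounds and inserting the result in Lemma~\ref{lem:model} gives
\[
\Reg_T(u)\le\frac\rho2\norm u^2+1+Z(u)+2W_0+8\Lambda W_1-\frac14\sum_i\zeta_is_i^2.
\]
By Lemma~\ref{lem:weights} and $\Lambda\ge1$,
\[
2W_0+8\Lambda W_1\le4N_0+16\Lambda N_1+16\Lambda(F_0+F_1).
\]
A term that fails the distance test has $s_i^2/4>r^2/4=16\Lambda$. The negative sum therefore cancels $16\Lambda(F_0+F_1)$, however many eliminations took place. We obtain
\begin{equation}\label{eq:main}
\Reg_T(u)\le\frac\rho2\norm u^2+1+4N_0+16\Lambda N_1+Z(u).
\end{equation}
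With $\rho$ as in \eqref{eq:const}, we have $\rho\norm u^2\le d\Lambda$ and
\begin{equation}\label{eq:N}
N_1=\frac{4d}\tau\log\Big(1+\frac{4B^2R^2}d\Big),\qquad N_0\le N_1+\frac{4d\Lambda}\tau.
\end{equation}
Hence $\Reg_T(u)\le\mathcal R+Z(u)$ for a suitable absolute constant $c$. For $\zeta_i=P_i$ we have $Z(u)=0$.

For the cost, we maintain $A^{-1}$, $M_0^{-1}$, $M_1^{-1}$ and the scores $\norm{b_i}^2_{M_{\sigma_i}^{-1}}$ for $i\in S$. At most $KT$ terms are created, and each is inserted once and eliminated at most once. Each such event is a rank-one change. The Sherman--Morrison formula updates the inverses in $\cO(d^2)$ operations, and then each score in $\cO(d)$ operations. The rest of a round costs $\cO(Kd^2+|S|d)$. The total is $\cO\big(KT(d^2+KTd)\big)$.
\end{proof}

\section{Two labels per round}\label{sec:two}

The cost in Theorem~\ref{thm:det} grows with $T$ because $S$ may contain many terms of small weight. By Lemma~\ref{lem:weights}, their total weight is only of order $d$, up to logarithms. This suggests rounding the weights to $0$ or $1$, which we do as follows.

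\begin{quote}
\textbf{Sampling rule.} After observing $y_t$, select at most one candidate, choosing $i\in I_t$ with probability $P_i$ and using fresh randomness. Give it weight $1$, and give the other candidates weight $0$.
\end{quote}

The update of a round then involves the vector $v_y$ of the observed label and at most one other vector $v_j$.

\begin{theorem}\label{thm:rand}
Suppose Assumption~\ref{assump} holds, and run Algorithm~\ref{algo} with the sampling rule. For every fixed $u$ with $\norm u\le B$,
\[
\E\big[\Reg_T(u)\big]\le\mathcal R=c\,d\,\log(eKT)\,\log\Big(e+\frac{B^2R^2}{d}\Big).
\]
This holds even if features and labels depend on the forecasts announced before them. Let $J:=\log\big(eKT(1+BR)\big)$. On every run, the algorithm stores $\cO(d^2J+Kd)$ numbers and its average cost per round is $\cO(d^2(K+J))$. In the binary model and the usual multiclass model, this cost is $\cO(d^2J)$.
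\end{theorem}

\begin{proof}
Condition on everything up to and including $y_t$. The candidates of round $t$, their rates and the numbers $\xi_i(u)$ are then fixed, and $\zeta_i$ has mean $P_i$. The summands of $Z(u)$ are bounded by a deterministic constant, because $\norm{b_i}$ is bounded (Lemma~\ref{lem:facts}) and $\norm{\theta_{t+1}-\theta_t}\le r/\sqrt\rho$ (see \eqref{eq:step}). Thus $\E[Z(u)]=0$, and the regret bound follows from \eqref{eq:main} and \eqref{eq:N}.

Every stored term has weight $1$, so $|S|\le N_0+N_1=\cO(dJ)$ at all times. For $i\in S$ we have $M_{\sigma_i}\succeq\rho I+b_ib_i^\top$, and hence $\norm{b_i}_{M_{\sigma_i}^{-1}}<1$. The leverage test therefore never eliminates a term, and it can be skipped.

We store the three inverse matrices and, for each $i\in S$, the triple $(b_i,\sigma_i,\ip{b_i}{\theta_{t(i)}})$. The distance tests of a round cost $\cO(d^2J)$. There are at most $T$ insertions and $T$ eliminations in total, at a cost of $\cO(d^2)$ each; the vector \eqref{eq:b} is computed only for the selected candidate. Computing all the $h_j$ costs $\cO(Kd^2)$ per round, and the remaining steps cost $\cO(d^2+Kd)$.

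When $\phi_{t,j}=e_j\otimes x_t$, each entry $\Gamma_{jk}:=\phi_{t,j}^\top A_t^{-1}\phi_{t,k}$ involves one $n\times n$ block of $A_t^{-1}$. So $\Gamma$ is computed in $\cO(K^2n^2)=\cO(d^2)$ operations. The numbers $h_j=\Gamma_{jj}-2(\Gamma\pi)_j+\pi^\top\Gamma\pi$ then cost $\cO(K^2)$, and $K\le d$.
\end{proof}

\begin{remark}
For a sequence fixed in advance, $u$ can be taken to be the best parameter in hindsight, so Theorem~\ref{thm:rand} bounds the usual expected regret. In the multiclass model, suppose that $\norm{x_t}\le R_0$ and that the weight vector of each class has norm at most $B_0$. We may take $R=\sqrt2R_0$ and $B=\sqrt KB_0$, and the bound becomes $\cO\big(Kn\log(KT)\log(e+B_0^2R_0^2/n)\big)$.
\end{remark}

Suppose next that the learner must guess a label $\hat y_t$ and is told only whether the guess is correct. This is the bandit multiclass problem \cite{KST08}. A known reduction to logistic regression \cite{FKLMS18,AKZ22} gives a $\sqrt T$ bound, which now has logarithmic dependence on $BR$ at quadratic cost.

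\begin{corollary}(Bandit feedback)
Suppose Assumption~\ref{assump} holds and the sequence is fixed in advance. There is an algorithm with the cost stated in Theorem~\ref{thm:rand} such that
\[
\E\Big[\sum_{t=1}^T\mathbf 1\{\hat y_t\ne y_t\}\Big]\le\min_{\norm u\le B}\sum_{t=1}^T\ell_t(u)+2\sqrt{KT\mathcal R}.
\]
\end{corollary}

\begin{proof}
Let $\alpha:=\sqrt{K\mathcal R/T}$; this tuning uses $R$. We may assume $\alpha\le1$, since otherwise the claim is trivial. In each round, compute $p_t$ from the current state. With probability $\alpha$, guess uniformly at random, and otherwise draw $\hat y_t$ from $p_t$. Let $U_t=1$ if the guess was uniform and correct, and $U_t=0$ otherwise. Update the state only when $U_t=1$, in which case the label is known.

The $U_t$ are independent Bernoulli variables with mean $\alpha/K$. They are independent of the random draws used by the sampling rule, and $U_t$ is independent of $p_t$. Applying Theorem~\ref{thm:rand} to the selected subsequence gives
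\[
\frac\alpha K\,\E\sum_t\big(-\log p_t(y_t)-\ell_t(u)\big)=\E\sum_tU_t\big(-\log p_t(y_t)-\ell_t(u)\big)\le\mathcal R.
\]
Given $p_t$, a mistake has probability at most $\alpha+1-p_t(y_t)\le\alpha-\log p_t(y_t)$. The expected number of mistakes is thus at most $\sum_t\ell_t(u)+\alpha T+K\mathcal R/\alpha$.
\end{proof}

\section{Lower bounds}\label{sec:low}

The following statement is a standard consequence of Shtarkov's argument \cite{Sht87}; finer results are in \cite{Sha20}. We include it for comparison.

\begin{lemma}\label{lem:lower}
Let $K=2$, $BR\ge\sqrt d$ and $T\ge3d$. For every learner, possibly randomized, there are a sequence satisfying Assumption~\ref{assump} and a parameter $u$ with $\norm u\le B$ such that
\[
\E\big[\Reg_T(u)\big]\ge\frac d2\log\frac{\lfloor T/d\rfloor}{72}.
\]
\end{lemma}

Theorems~\ref{thm:det} and~\ref{thm:rand} are therefore optimal up to a constant for two classes when $BR$ is a constant multiple of $\sqrt d$, at least $\sqrt d$, and $T$ exceeds a large enough multiple of $d^2$. In this regime our regret is $\cO(d\log T)$, while the bound of \cite{JGR20} is of order $d^{3/2}\log T$.

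For larger $BR$ we do not match exponential weights. Its bound involves the sum of $\log T$ and $\log(e+B^2R^2/d)$, whereas ours involves their product. The ratio of the product to the sum is at most the smaller of these two logarithms.

\section{Conclusion}

We showed that online logistic regression admits regret logarithmic in the horizon and in the norm of the comparator at nearly the cost of a Newton-type update. Curvature terms need not be valid on the whole parameter set. It is enough to test them against the current iterate and to let each failed test pay for itself.

Two questions remain open. The first is whether the product of logarithms in our bound can be replaced by their sum at quadratic cost. The second is whether quadratic cost is possible with a guarantee that holds surely, or with high probability. Our sure guarantee has a cost per round linear in $T$, and our fast algorithm is analyzed in expectation only.

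\newpage
\appendix
{\bf\Large Appendix: proofs}

\section{Notation}

We use the following notation in addition to that of Section~\ref{sec:full}.
\begin{itemize}
\item For $z\in\R$: $\psi(z):=e^z-1-z\ge0$ and $m(z):=\min\{z^2,|z|\}$.
\item $w_t:=\sum_{i\in I_t}\sigma_i\zeta_i\in[0,1]$ is the weight of type $1$ created in round $t$, so that $W_1=\sum_tw_t$.
\item For a fixed round $t$ and a fixed $u\in\R^d$:
\[
X_j:=\ip{v_j}{u-\theta_t},\qquad G:=\log\sum_j\pi_je^{X_j},\qquad Y_j:=X_j-G.
\]
\end{itemize}
Since $\sum_j\pi_jv_j=0$, we have $\sum_j\pi_jX_j=0$, and Jensen's inequality gives $G\ge0$. By the definition of the model, $\pi_{t,j}(u)=\pi_je^{Y_j}$. In particular $\sum_j\pi_je^{Y_j}=1$, while $\sum_j\pi_jY_j=-G$. It follows that
\begin{equation}\label{eq:ident}
\ell_t(u)=\ell_t(\theta_t)-X_y+G,\qquad\sum_j\pi_j\psi(Y_j)=G.
\end{equation}

\section{Some preliminary results}

\begin{lemma}\label{lem:elem}
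\begin{enumerate}
\item[(i)] The function $m$ is $2$-Lipschitz, and $m\le3\psi$.
\item[(ii)] For $\delta\ge0$, $\pi>0$ and $z\in\R$: $\delta z_+\le\pi\psi(z)+\delta\log(1+\delta/\pi)$.
\item[(iii)] If $x,\mu\ge0$ and $x\le2\log(1+\mu x)$, then $x\le4\log(1+4\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $m$ is continuous and piecewise differentiable, with $|m'|\le2$. For $z\ge0$ we have $\psi(z)\ge\psi(-z)$, so it suffices to bound $\psi(-z)$ from below. If $z\le1$, then $\psi(-z)\ge z^2/2-z^3/6\ge z^2/3$. If $z\ge1$, convexity and $\psi(0)=0$ give $\psi(-z)\ge z\psi(-1)\ge z/3$.

(ii) The claim is clear for $z\le0$. With $x=\delta/\pi$, the maximum of $xz-\psi(z)$ over $z$ is $(1+x)\log(1+x)-x$, which is at most $x\log(1+x)$. Multiply by $\pi$.

(iii) Since $1+\mu x\le(1+4\mu)(1+x/4)$, the hypothesis gives $x\le2\log(1+4\mu)+x/2$.
\end{proof}

\begin{lemma}\label{lem:facts}
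The following hold in every round.
\begin{enumerate}
\item[(a)] $0\le\kappa\le3\Lambda$, $\sum_j\epsilon_j=\kappa$, and $0\le\epsilon_j\le q_j-\pi_j$. If $h_j\le1/\Lambda$, then $\epsilon_j\le\pi_jh_j$.
\item[(b)] $\sum_{j:\,h_j\le\kappa}\epsilon_j\le1$.
\item[(c)] If $\epsilon_j\ge e^{-\Lambda}$, then $\log(q_j/\pi_j)\le2\sqrt{\Lambda h_j}$.
\item[(d)] $\sum_{i\in I_t}P_i\le1$.
\item[(e)] A candidate $i$ with direction $\pm v_j$ has $h_j\ge\eta_{\sigma_i}>0$, and $b_i=\pm\lambda v_j$ for some $0<\lambda\le\sqrt{\tau/h_j}$. Consequently $\norm{b_i}^2_{A_t^{-1}}\le\tau$ and $\norm{b_i}^2\le\tau R^2/\eta_{\sigma_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $0<a_j\le1$ and $a_j^2h_j\le4\Lambda$, so $\pi_j\le q_j\le e^{2\Lambda}$. Since $K\le e^\Lambda$, this gives $0\le\kappa\le3\Lambda$. The next two claims follow from $\sum_j(q_j-\pi_j)=e^\kappa-1\ge\kappa$. If $h_j\le1/\Lambda\le1$, then $a_j=1$ and $q_j-\pi_j=\pi_j(e^{h_j/2}-1)\le\pi_jh_j$.

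(b) We may assume $\kappa>0$. If $h_j\le\kappa\le3\Lambda$, then $a_j=1$ and $q_j-\pi_j\le\pi_j(e^{\kappa/2}-1)$. The sum is therefore at most
\[
\kappa\,\frac{e^{\kappa/2}-1}{e^\kappa-1}=\frac\kappa{e^{\kappa/2}+1}\le1.
\]

(c) If $h_j\le4\Lambda$, then $\log(q_j/\pi_j)=h_j/2\le\sqrt{\Lambda h_j}$. Otherwise $\log q_j=a_j\log\pi_j+\Lambda/2$. As $q_j\ge\epsilon_j\ge e^{-\Lambda}$, we get
\[
\log\frac1{\pi_j}\le\frac{3\Lambda}{2a_j}=\frac32\sqrt{\Lambda h_j}.
\]
Adding $\log q_j\le\Lambda/2\le\frac14\sqrt{\Lambda h_j}$ proves the claim.

(d) This is clear if $h_y>4\Lambda$. Otherwise, by (a), the rates of type $0$ sum to at most $1/(2\Lambda)\le1/2$, and those of type $1$ sum to at most $\kappa/(6\Lambda)\le1/2$.

(e) For type $1$, we have $h_j>1/\Lambda$ by construction. For type $0$, (a) gives $h_j\ge\epsilon_j\ge e^{-\Lambda}$. Since $M_{\sigma,t}\preceq A_t$, the denominator in \eqref{eq:b} is at least $\sqrt{h_j}$, which bounds $\lambda$. Finally, $\norm{v_j}\le R$ by Assumption~\ref{assump}.
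\end{proof}

\section{Proof of Lemma~\ref{lem:model}}

\paragraph{The steps are short.} We have $a_y\sqrt{h_y}\le2\sqrt\Lambda$. By Lemma~\ref{lem:facts}(e),
\[
\norm{g_t}_{A_t^{-1}}\le a_y\sqrt{h_y}+2r\sqrt\tau\,w_t=a_y\sqrt{h_y}+\tfrac14\sqrt\Lambda\,w_t.
\]
Since $w_t\le1$, squaring gives
\begin{equation}\label{eq:gsq}
\tfrac12\norm{g_t}^2_{A_t^{-1}}\le\tfrac12a_y^2h_y+\tfrac12\Lambda w_t+\tfrac1{32}\Lambda w_t^2\le\tfrac12a_y^2h_y+\Lambda w_t.
\end{equation}
As $A_t\preceq A_t^+$, we also have
\begin{equation}\label{eq:step}
\norm{\theta_{t+1}-\theta_t}_{A_t}\le\norm{\theta_{t+1}-\theta_t}_{A_t^+}=\norm{g_t}_{(A_t^+)^{-1}}\le\norm{g_t}_{A_t^{-1}}\le r.
\end{equation}

Consider a term $i$ that belongs to $S$ when the step of round $t$ is taken. We claim that $|\xi_i(\theta_t)|\le r$ and $\norm{b_i}_{A_t^{-1}}\le1$. If $i$ was created in round $t$, this follows from $\xi_i(\theta_t)=0$ and Lemma~\ref{lem:facts}(e). Otherwise $i$ survived both tests of round $t-1$, and we use $M_{\sigma_i,t}\preceq A_t$. By \eqref{eq:step} and the Cauchy--Schwarz inequality, $|\xi_i(\theta_{t+1})|\le2r$. Therefore
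\begin{equation}\label{eq:s}
|s_i|\le2r\qquad\text{for all }i.
\end{equation}

\paragraph{The iterates minimize a quadratic model.} Let $Q_0(u):=\frac\rho2\norm u^2$. Given $Q_{t-1}$, define
\[
Q_t^+(u):=Q_{t-1}(u)+L_t(u)+\sum_{i\in I_t}\zeta_i\Big(2r\sigma_i\xi_i(u)+\tfrac12\xi_i(u)^2\Big).
\]
Let $Q_t$ be obtained from $Q_t^+$ by subtracting $\frac12\zeta_i(\xi_i(u)-s_i)^2$ for each term $i$ eliminated in round $t$, by either test. This replaces $\frac12\xi_i(u)^2$ by its tangent $s_i\xi_i(u)-\frac12s_i^2$.

We show by induction that $Q_t$ is a quadratic function with Hessian $A_{t+1}$ and minimizer $\theta_{t+1}$. This is true for $t=0$. If it holds for $t-1$, then
\[
Q_t^+(u)=\min Q_{t-1}+a_y\ell_t(\theta_t)+\ip{g_t}{u-\theta_t}+\tfrac12\norm{u-\theta_t}^2_{A_t^+},
\]
which is minimized at $\theta_{t+1}$. Each subtracted square vanishes at $\theta_{t+1}$, and so does its gradient. The remaining Hessian is $A_{t+1}\succeq\rho I$. So $Q_t$ has the same minimizer and the same minimum as $Q_t^+$, which completes the induction.

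By \eqref{eq:gsq} and $A_t\preceq A_t^+$, we obtain
\begin{align*}
\min Q_t-\min Q_{t-1}&=a_y\ell_t(\theta_t)-\tfrac12\norm{g_t}^2_{(A_t^+)^{-1}}\\
&\ge a_y\ell_t(\theta_t)-\tfrac12a_y^2h_y-\Lambda w_t\\
&=-\log p_t(y_t)-\kappa_t-\Lambda w_t,
\end{align*}
where the last line is the definition \eqref{eq:forecast}. Since $\min Q_0=0$, summing gives
\begin{equation}\label{eq:tele}
\sum_t-\log p_t(y_t)\le\min Q_T+\sum_t\kappa_t+\Lambda W_1.
\end{equation}

\paragraph{Conclusion.} Subtract $\frac12\zeta_i(\xi_i(u)-s_i)^2$ from $Q_T$ for each final survivor as well. As before, the minimum is unchanged. Evaluating the resulting function at $u$ yields
\[
\min Q_T\le\frac\rho2\norm u^2+\sum_tL_t(u)+\sum_i\zeta_i\Big((2r\sigma_i+s_i)\,\xi_i(u)-\tfrac12s_i^2\Big).
\]
For $|s|\le2r$ and $z\in\R$, we have
\[
sz-\tfrac14s^2\le\min\{z^2,2r|z|\}=f_0(z),\qquad(2r+s)z\le4rz_+=f_1(z).
\]
By \eqref{eq:s}, the summand of term $i$ is thus at most $\zeta_i\big(f_{\sigma_i}(\xi_i(u))-\frac14s_i^2\big)$. Together with \eqref{eq:tele}, this proves the lemma.\qed

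\section{Proof of Lemma~\ref{lem:round}}

By \eqref{eq:ident}, $L_t(u)=a_y(\ell_t(u)-G)$, so
\begin{equation}\label{eq:gap}
\ell_t(u)-L_t(u)=(1-a_y)\,\ell_t(u)+a_yG.
\end{equation}

\paragraph{First case: $h_y>4\Lambda$.} Here $a_y<1/2$, so \eqref{eq:gap} is at least $\ell_t(u)/2$. The loss is nonnegative, and \eqref{eq:ident} gives $\ell_t(u)\ge-X_y$. Hence $\ell_t(u)\ge(-X_y)_+$. By Lemma~\ref{lem:facts}(e), the only candidate $i$ satisfies
\[
f_1(\xi_i(u))\le4r\sqrt{\tau/h_y}\,(-X_y)_+=\tfrac12\sqrt{\Lambda/h_y}\,(-X_y)_+\le\tfrac14\ell_t(u).
\]
Since $P_i=1$ and $\kappa\le3\Lambda\le\gamma_1$, the claim follows.

\paragraph{Second case: $h_y\le4\Lambda$.} Now $a_y=1$, and \eqref{eq:gap} equals $G$. We index the candidates by their labels, and let $C_\sigma\subseteq[K]$ be the set of labels whose candidate has type $\sigma$. The labels without a candidate contribute at most $Ke^{-\Lambda}\le1/T$ to $\sum_j\epsilon_j=\kappa$. Therefore
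\begin{equation}\label{eq:kappa}
\kappa\le\frac1T+2\sum_{j\in C_0}P_j+6\Lambda\sum_{j\in C_1}P_j.
\end{equation}

\emph{Terms of type $0$.} For $j\in C_0$ we have $P_j\le\pi_jh_j/2$ and $\Lambda h_j\le1$. Also $|\xi_j(u)|\le\sqrt{\tau/h_j}\,|X_j|$. Hence
\[
P_jf_0(\xi_j(u))\le\pi_j\min\Big\{\frac\tau2X_j^2,\ \frac{\sqrt{\Lambda h_j}}8|X_j|\Big\}\le\frac18\pi_j\,m(X_j).
\]
Since $X_j=Y_j+G$, Lemma~\ref{lem:elem}(i) gives $m(X_j)\le3\psi(Y_j)+2G$. Summing and using \eqref{eq:ident},
\begin{equation}\label{eq:type0}
\sum_{j\in C_0}P_jf_0(\xi_j(u))\le\frac58G.
\end{equation}

\emph{Terms of type $1$.} For $j\in C_1$, put $\delta_j:=\epsilon_j/\sqrt{\Lambda h_j}$. Then
\[
P_jf_1(\xi_j(u))\le\frac{\epsilon_j}{6\Lambda}\cdot4r\sqrt{\tau/h_j}\,(X_j)_+=\frac1{12}\delta_j(X_j)_+.
\]
We need two properties of the $\delta_j$. As $\Lambda h_j>1$, we have $\delta_j\le\epsilon_j\le q_j-\pi_j$. Lemma~\ref{lem:facts}(c) then gives the first property,
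\[
\delta_j\log(1+\delta_j/\pi_j)\le\delta_j\log(q_j/\pi_j)\le2\epsilon_j.
\]
For the second, suppose that $C_1$ is nonempty, so that $\kappa>0$, and split it according to whether $h_j\le\kappa$. By Lemma~\ref{lem:facts}(a) and (b),
\[
\sum_{j\in C_1}\delta_j\le\sum_{j:\,h_j\le\kappa}\epsilon_j+\sum_{j:\,h_j>\kappa}\frac{\epsilon_j}{\sqrt{\Lambda\kappa}}\le1+\sqrt{\kappa/\Lambda}\le3.
\]
Now $(X_j)_+\le G+(Y_j)_+$. Lemma~\ref{lem:elem}(ii), the two properties and \eqref{eq:ident} yield
\[
\sum_{j\in C_1}\delta_j(X_j)_+\le3G+\sum_{j\in C_1}\big(\pi_j\psi(Y_j)+2\epsilon_j\big)\le4G+12\Lambda\sum_{j\in C_1}P_j.
\]
Consequently
\begin{equation}\label{eq:type1}
\sum_{j\in C_1}P_jf_1(\xi_j(u))\le\frac13G+\Lambda\sum_{j\in C_1}P_j,
\end{equation}
which also holds when $C_1$ is empty. Adding \eqref{eq:kappa}, \eqref{eq:type0} and \eqref{eq:type1} proves the lemma, because $\frac58+\frac13<1$ and $G\ge0$.\qed

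\section{Proof of Lemma~\ref{lem:weights}}

Fix a type $\sigma$. Only terms of this type are considered below.

\paragraph{Surviving terms.} Fix a moment of the run. Let $S'$ be the set of terms in $S$ at that moment and $W'$ its weight. Let $w'_t\le1$ be the weight of $S'\cap I_t$, and put
\[
\overline M_t:=\rho I+\sum_{i\in S':\,t(i)<t}\zeta_ib_ib_i^\top.
\]
An eliminated term never returns, so $\overline M_t\preceq M_{\sigma,t}$ for every round $t$ that has begun by the chosen moment. By \eqref{eq:b}, each $i\in S'\cap I_t$ then satisfies $\norm{b_i}^2_{\overline M_t^{-1}}\ge\tau$. Using $\det(I+C)\ge1+\operatorname{tr}C$ for positive semidefinite $C$, we get
\[
\log\det\overline M_{t+1}-\log\det\overline M_t\ge\log(1+\tau w'_t)\ge\tau w'_t/2.
\]
Sum over $t$, and bound the final determinant by the arithmetic--geometric mean inequality. With Lemma~\ref{lem:facts}(e), this gives
\[
\frac{\tau W'}2\le d\log\Big(1+\frac1{\rho d}\sum_{i\in S'}\zeta_i\norm{b_i}^2\Big)\le d\log\Big(1+\frac{R^2}{\rho\,\eta_\sigma}\cdot\frac{\tau W'}d\Big).
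\]
Lemma~\ref{lem:elem}(iii) with $x=\tau W'/d$ shows that $W'\le N_\sigma$.

\paragraph{Terms eliminated by the leverage test.} Let $E_\sigma$ be their total weight. We follow the quantity $\log\det(M_\sigma/\rho)$, which starts at $0$ and is never negative.
\begin{itemize}
\item The insertions of round $t$ increase it by at most $\sum_{i\in I_t}\zeta_i\norm{b_i}^2_{M_{\sigma,t}^{-1}}=\tau\sum_{i\in I_t}\zeta_i$, because $\log\det(I+C)\le\operatorname{tr}C$.
\item An elimination by the distance test does not increase it.
\item An elimination of $i$ by the leverage test changes it by $\log\big(1-\zeta_i\norm{b_i}^2_{M_\sigma^{-1}}\big)\le-\zeta_i$, where $M_\sigma$ is the matrix just before this elimination.
\end{itemize}
Hence $E_\sigma\le\tau W_\sigma$. Every stored term survives or fails one of the two tests, so
\[
W_\sigma\le N_\sigma+F_\sigma+\tau W_\sigma.
\]
Since $\tau\le1/2$, we conclude that $W_\sigma\le2(N_\sigma+F_\sigma)$.\qed

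\section{Proof of Lemma~\ref{lem:lower}}

Let $n=\lfloor T/d\rfloor\ge3$. In the binary model, present each of the covariates $Re_1,\dots,Re_d$ for $n$ rounds, and the zero vector in the remaining rounds. For a label sequence $\mathbf y$, let $\overline p(\mathbf y):=\E\prod_tp_t(y_t)$ and $p_u(\mathbf y):=\exp(-\sum_t\ell_t(u))$. Then $\overline p$ is a probability distribution on label sequences. By Jensen's inequality, the expected regret on $\mathbf y$ is at least $\log(p_u(\mathbf y)/\overline p(\mathbf y))$. So for some $\mathbf y$ and some $u$ it is at least
\[
\log\sum_{\mathbf y}\max_{\norm u\le B}p_u(\mathbf y).
\]
The ball contains the cube $[-1/R,1/R]^d$. Within each of the $d$ blocks, the comparator can thus choose any Bernoulli parameter in $[1/3,2/3]$, independently of the other blocks. The rounds with a zero covariate contribute a factor $1$ to the sum. The sum is therefore at least
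\[
\Bigg(\sum_{n/3\le k\le2n/3}\binom nk\Big(\frac kn\Big)^k\Big(1-\frac kn\Big)^{n-k}\Bigg)^d.
\]
By the standard Stirling bound for binomial coefficients, each summand is at least $\sqrt{n/(8k(n-k))}\ge1/\sqrt{2n}$. There are at least $\lfloor n/3\rfloor\ge n/6$ summands. The last display is thus at least $(n/72)^{d/2}$.\qed

\end{document}
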